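\documentclass[aps,pra,onecolumn,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ll}{\mathcal{L}_{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\begin{document}

\title{Anderson localization in optical lattices with speckle grains of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results for the localization length of a tight-binding chain
with hopping $t$ and square-sinc-correlated site energies of strength $s$ and
grain size $w$. Earlier numerical work found an energy-independent localization
length at strong disorder for $w$ up to about four lattice steps. We prove that
this regime is reached for every $w$, at a rate that does not depend on $w$.
For Gaussian disorder and for true laser speckle we obtain the inverse
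localization length as a convergent series in $t^2$, with error bounds uniform
in $w$. For these two models we also prove that, at every $s>0$, the inverse
localization length and the density of states are infinitely differentiable in
the energy, in $s$ and in $w$. In particular, there is no sharp threshold at
four lattice steps.
\end{abstract}

\maketitle

\section{Introduction}

Interference in a random medium can stop a wave within a finite distance, the
localization length $\Ll$ \cite{Anderson}. With ultracold atoms in one dimension
(1D), the effect has been seen in laser speckle \cite{Billy} and in
quasi-periodic lattices \cite{Roati}. Speckle is unusual because its power
spectrum has bounded support. At weak disorder this produces effective mobility
edges, which have been studied within the Born approximation \cite{IK} and beyond
it \cite{GK,Lugan,Vanoni}.

Sucu, Aktas, Okan, Akdeniz and Vignolo \cite{Sucu} simulated a 1D lattice with
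speckle correlations. They found that $\Ll$ becomes nearly independent of the
energy at strong disorder if the grain size $w$ is at most about four lattice
steps. For larger grains they reported much weaker localization at the band
center. In the continuum, Hilke and Eleuch \cite{HE} later found, by simulations
and an approximate theory, that strong speckle erases the effective mobility
edge.

The rigorous literature does not decide the question. Strong-disorder asymptotics
are known for independent site energies \cite{ACS} and for analytic
quasi-periodic potentials \cite{Herman,DK,HM}. For more general ergodic
potentials, the bounds of Shamis and Spencer \cite{SS} leave out an exceptional
set of energies. For independent disorder with a regular distribution, the
density of states (DOS) has a convergent strong-disorder expansion \cite{ET,CFS},
and in 1D it is smooth at any disorder \cite{ST,CK}. Recent results for
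correlated disorder include H\"older continuity for Markov potentials \cite{PS}
and smoothness of the DOS at strong heavy-tailed disorder \cite{DFS}. Speckle
presents a specific obstacle. For $w>4$ its spectrum vanishes on part of the
Brillouin zone, so each site energy is determined by the others and cannot be
averaged separately.

In this article we remove the restriction on the grain size by averaging over one
collective variable of the whole pattern. Section~\ref{sec:model} defines three
realizations of the disorder. In Sec.~\ref{sec:results} we prove energy
independence for arbitrary correlations (Theorem 1), compute $\Ll$ by series that
converge uniformly in $w$ (Theorem 2), and show that $\Ll^{-1}$ and the DOS are
smooth in all parameters at any disorder (Theorem 3).

\section{The model}
\label{sec:model}

Energies are measured in units of $|t|$ and lengths in lattice steps. The
Hamiltonian is
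\begin{equation}
H=T+V,\qquad T=\sum_j\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big),
\qquad V=\sum_jV_j|j\rangle\langle j| ,
\end{equation}
and $H_n$, $T_n$ are the restrictions to the sites $1,\dots,n$. The $V_j$ form a
stationary sequence with mean zero and variance $s^2$. Speckle correlations are
given by
\begin{equation}
\mathcal C_\ell=\av{V_jV_{j+\ell}}=s^2K_\ell^2,\qquad
K_\ell=\operatorname{sinc}(2\pi\ell/w),
\label{corr}
\end{equation}
where $\operatorname{sinc}x=(\sin x)/x$.

\subsection{Generation of the disordered potential}

Equation (\ref{corr}) does not fix the law of the potential. We consider three
choices.

\emph{Model F (Fourier filtering).} Here $V_j=\sum_m f_{j-m}u_m$, where the $u_m$
are independent and uniform on $[-\frac12,\frac12]$ and $\sum_m f_m^2=12s^2$.
This is the construction of Ref.~\cite{Sucu}. We allow any real filter $f$.

\emph{Model G (Gaussian).} Here $V_j=sX(j/w)$, where $X$ is the centered
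stationary Gaussian process on $\mathbb R$ with covariance
$\operatorname{sinc}^2(2\pi x)$.

\emph{Model S (laser speckle).} Here $V_j=s(I_j-1)$, with $I_j=|\phi_j|^2$ and
$\phi_j=\xi(j/w)$. The field $\xi$ is the circular complex Gaussian process with
covariance $\operatorname{sinc}(2\pi x)$. Attractive speckle follows by the
substitution $E\to-E$.

The processes $X$ and $\xi$ have smooth sample paths. Their derivatives are
stationary Gaussian processes, whose suprema on bounded intervals have finite
moments. Models G and S are ergodic, since $K_\ell\to0$. The Fourier symbol of
$K_\ell$ is $w/2$ times the number of integers $j$ with $|k+2\pi j|\le2\pi/w$.
Hence every finite covariance matrix $K=(K_{i-j})$ of the field is positive
definite, and
\begin{equation}
\|K\|\le1+w/2 .
\label{Knorm}
\end{equation}

\section{Analytical results: the DOS and the localization length}
\label{sec:results}

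The Lyapunov coefficient is
\begin{equation}
\gamma(E)=\Ll(E)^{-1}=\lim_{n\to\infty}\frac1n\av{\ln\|M_n\cdots M_1\|},\qquad
M_j=\begin{pmatrix}E-V_j&-1\\1&0\end{pmatrix}.
\end{equation}
The upper left entry of the product is $D_n=\det(E-H_n)$. It equals the ratio
$G_{n+1,n+1}/G_{1,n+1}$ of Green's functions of $H_{n+1}$, which is the quantity
evaluated in Ref.~\cite{Sucu}.

Let $N$ be the integrated DOS, and let $\Omega(z)=\int\ln(z-x)\,dN(x)$ for
$\im z>0$. For an ergodic potential with $\av{\ln(1+|V_0|)}<\infty$, the function
$N$ is continuous and the Thouless formula $\gamma(E)=\int\ln|E-x|\,dN(x)$ holds
at every real $E$ \cite{CS,PF}. Therefore
\begin{equation}
\Omega(E+i0)=\gamma(E)+i\pi\,[1-N(E)] .
\label{thouless}
\end{equation}

Put $a_j=z-V_j$. Decimation of the sites $2,\dots,n$ replaces $a_1$ by
\begin{equation}
R_n=\Phi_{a_1}\circ\cdots\circ\Phi_{a_{n-1}}(a_n),\qquad \Phi_a(r)=a-1/r .
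\end{equation}
This is the ratio of the determinants of $\operatorname{diag}(a)-T$ on $[1,n]$
and on $[2,n]$. If all $\im a_j>0$, then $\im R_n>0$. Summing the principal
logarithms of the successive ratios thus defines a holomorphic branch $F_n(a)$ of
$\ln\det(\operatorname{diag}(a)-T_n)$ on that domain. We set
\begin{equation}
\Lambda_n(z)=\av{F_n}=\av{\operatorname{Tr}\ln(z-H_n)},\qquad
\Omega_n=\Lambda_n-\Lambda_{n-1}=\av{\ln R_n},
\end{equation}
where the last equality uses stationarity. The averaged eigenvalue distributions
of $H_n$ converge to $dN$ and have bounded second moments, so
$\Lambda_n/n\to\Omega$.

\subsection{Energy independence for arbitrary correlations}

\noindent\textbf{Theorem 1.} \emph{Let $V$ be given by model F with any filter,
or let it be any centered stationary Gaussian sequence of variance $s^2$. Put
$\gamma_*=\av{\ln|V_0|}$. Then $\ln s-0.80\le\gamma_*\le\ln s$, and for every
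real $E$}
\begin{equation}
\gamma_*\le\gamma(E)\le\av{\arcsinh\frac{|E-V_0|}{2}}
\le\gamma_*+\frac{4+1.77\,|E|}{\sqrt6\,s}.
\label{thm1}
\end{equation}
\emph{The same bounds hold for $n^{-1}\av{\ln|D_n|}$ at every finite $n$.}

\medskip
\noindent\emph{Proof.} We first write $V_j=\re Z_j$, where the law of the
sequence $(Z_j)$ is invariant under multiplication by a common phase. In the
Gaussian case take $Z=V+iV'$, with $V'$ an independent copy of $V$. In model F,
let $u_m,u_m'$ be two coordinates of a uniform point on the sphere of radius
$\frac12$ in $\mathbb R^3$, chosen independently for each $m$. By Archimedes'
theorem $u_m$ is uniform on $[-\frac12,\frac12]$, so we may take
$Z_j=\sum_mf_{j-m}(u_m+iu_m')$.

We can now apply Herman's subharmonicity argument \cite{Herman} to this phase.
Fix $Z$ and put $V_j(\zeta)=(\zeta Z_j+\zeta^{-1}\bar Z_j)/2$. Then $\zeta^nD_n$
is a polynomial in $\zeta$, whose value at $\zeta=0$ is $\prod_j(-\bar Z_j/2)$.
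With $\zeta=e^{i\theta}$, Jensen's formula gives
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|D_n|\ \ge\ \sum_{j=1}^n\ln\frac{|Z_j|}2
=\sum_{j=1}^n\int_0^{2\pi}\frac{d\theta}{2\pi}\ln|V_j(e^{i\theta})| .
\end{equation}
For each $\theta$, the sequence $V(e^{i\theta})$ has the law of $V$. Averaging
over $Z$ yields $\av{\ln|D_n|}\ge n\gamma_*$. On the other hand,
\[
|D_n|\le\|M_n\cdots M_1\|\le\prod_j\|M_j\|,\qquad
\ln\|M_j\|=\arcsinh(|E-V_j|/2).
\]
This proves the first two inequalities of (\ref{thm1}), also at finite $n$.

The density of $V_0$ is at most $p=1/(\sqrt6\,s)$. This is immediate for a
Gaussian. In model F it is Ball's theorem that hyperplane sections of a unit cube
have volume at most $\sqrt2$ \cite{Ball}. Infinite filters follow by truncation,
because convolution does not raise the maximum of a density. Among densities
bounded by $p$, the mean of $\ln|V_0|$ is smallest for the uniform density on
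$[-1/(2p),1/(2p)]$. Thus $\gamma_*\ge-\ln(2p)-1\ge\ln s-0.80$. Concavity of the
logarithm gives $\gamma_*\le\ln s$.

Finally, $\arcsinh(|x|/2)-\ln|x|$ is positive and has integral $4$ over
$\mathbb R$. The third member of (\ref{thm1}) is therefore at most
$\av{\ln|E-V_0|}+4p$. Since $V_0$ is symmetric,
\[
\av{\ln|E-V_0|}-\gamma_*=\tfrac12\av{\ln|1-E^2/V_0^2|}
\le p\int_0^{|E|/\sqrt2}\ln\Big(\frac{E^2}{x^2}-1\Big)dx
=2\ln(1+\sqrt2)\,p\,|E| ,
\]
and $2\ln(1+\sqrt2)<1.77$. \hfill$\square$

\medskip
For $s>2.23$ and any grain size, it follows that
\begin{equation}
\Ll(E)\le\frac1{\ln s-0.80},\qquad
\frac{\sup_{|E|\le2}\Ll(E)}{\inf_{|E|\le2}\Ll(E)}\le1+\frac{3.1}{s\,(\ln s-0.80)} .
\label{flat}
\end{equation}
The order $1/s$ in (\ref{thm1}) cannot be improved in this generality. For
$V_j=(-1)^jV_0$ and $E=0$ one has $\operatorname{Tr}M_2M_1=-2-V_0^2$, so the
second inequality becomes an equality.

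Equation (\ref{flat}) gives $\Ll<1.24$ at $s=5$ and $\Ll<0.67$ at $s=10$.
Reference~\cite{Sucu} reports instead that, for $w=2\pi$ and $4\pi$, stronger
disorder does not significantly reduce $\Ll(0)$ from about $50$ sites. That
behavior is impossible if $s$ is the standard deviation of the site energies.
We have not identified the origin of the discrepancy.

\subsection{Trading disorder for absorption}

The remaining results rest on two contour deformations. Each one adds an
absorption of order $\eta$ to the potential, at a cost per site of order $\eta^2$
in the exponent.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\eta>0$, and let $\mathcal F$ be
holomorphic and polynomially bounded in the region swept by the deformation.}

\emph{(a) In model G there is a real linear combination $Y$ of $V_1,\dots,V_n$
with $\av{Y^2}\le n/s^2$ and $\av{V_jY}\ge1$ for $1\le j\le n$. If $g$ is a
centered real Gaussian vector that includes $V_1,\dots,V_n$, and $h=\av{gY}$,
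then}
\begin{equation}
\av{\mathcal F(g)}=e^{\eta^2\av{Y^2}/2}\av{e^{i\eta Y}\mathcal F(g-i\eta h)} .
\label{shift}
\end{equation}

\emph{(b) Let $q$ be a list of real quadratic forms in a circular complex
Gaussian vector with $r$ components. There is a real random variable $Q$ such
that}
\begin{equation}
\av{\mathcal F(q)}=(1-i\eta)^r\av{e^{i\eta Q}\mathcal F\big((1-i\eta)q\big)} .
\label{dilate}
\end{equation}

\noindent\emph{Proof.} (a) Let $x$ minimize $v=\sum_{i,j}x_ix_j\mathcal C_{i-j}$
over probability vectors on $\{1,\dots,n\}$. Since $\mathcal C_\ell\ge0$, we have
$v\ge s^2\sum_jx_j^2\ge s^2/n$. Moving $x$ toward the $j$th vertex of the simplex
cannot lower $v$, so $\sum_i\mathcal C_{j-i}x_i\ge v$. Thus $Y=\sum_jx_jV_j/v$ has
the stated properties. Now write $g=g^\perp+hY/\av{Y^2}$, with $g^\perp$
independent of $Y$, and shift the contour of $Y$ by $-i\eta\av{Y^2}$.

(b) Write the vector as a linear image of a standard Gaussian $x\in\mathbb C^r$.
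Then $Q=|x|^2$ has density $Q^{r-1}e^{-Q}/(r-1)!$ and is independent of $q/Q$.
Rotate the contour of $Q$ to the ray $(1-i\eta)\mathbb R_+$. \hfill$\square$

\medskip
After the deformation, the $a_j$ and the modulus of the prefactor satisfy
\begin{equation}
\begin{array}{lll}
\text{model G:}\quad&\im a_j\ge\eta,&\quad|\text{prefactor}|\le e^{n\eta^2/(2s^2)},\\[2pt]
\text{model S:}&a_j=z+s-(1-i\eta)sI_j,&\quad|\text{prefactor}|=(1+\eta^2)^{r/2}.
\end{array}
\label{cost}
\end{equation}
We always apply the lemma with $\im z>0$. Then $\im a_j\ge\im z$ throughout the
deformation, so all the functions used below meet its hypothesis.

\subsection{The strong-disorder series}

For $\im z>2$ we have $\|(z-V)^{-1}T\|<1$. Expanding $\Lambda_n/n$ in $T$ and
letting $n\to\infty$ gives the locator expansion
\begin{equation}
\Omega(z)=\av{\ln(z-V_0)}+\sum_{m\ge1}c_m(z),\qquad
c_m(z)=-\frac1{2m}\sum_\omega\av{\prod_{i=1}^{2m}\frac1{z-V_{\omega_i}}} .
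\label{series}
\end{equation}
Here $\omega$ runs over the $\binom{2m}m$ closed nearest-neighbor walks of length
$2m$ from the origin. For independent disorder, expansions of this kind were
continued to the real axis in Refs.~\cite{ET,CFS}. We show that the continuation
survives speckle correlations of any range.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $w>0$, Eq.~(\ref{series}) holds at
$z=E+i0$, and hence gives $\gamma(E)$ and $N(E)$, in the following cases.}

\emph{(a) Model G, with $s>\sqrt{2e}\simeq2.33$ and any real $E$. Here
$|c_m|\le B_ms^{-2m}$, with $B_m=(2m+2)^m/(2m\cdot m!)$. In particular,}
\begin{equation}
\big|\gamma(E)-\av{\ln|E-V_0|}\big|\le\frac2{s^2-2e}.
\label{Gall}
\end{equation}
\emph{At the band center, with $\rho=\operatorname{sinc}^2(2\pi/w)$ and Euler's
constant $\gamma_{\rm E}$,}
\begin{equation}
\left|\gamma(0)-\ln s+\frac{\gamma_{\rm E}+\ln2}2
-\frac{\arccos\rho}{s^2\sqrt{1-\rho^2}}\right|\le\frac{9}{2s^2(s^2-2e)} .
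\label{Gcenter}
\end{equation}

\emph{(b) Model S, with any $s>0$ and $y=E+s>(6\sqrt3)^{1/2}\simeq3.22$. Here
$|c_m|\le\frac{\sqrt3}{4m}(6\sqrt3/y^2)^m$. In particular, with
$\operatorname{Ei}$ the exponential integral,}
\begin{equation}
\left|\gamma(E)-\ln y+e^{-y/s}\operatorname{Ei}(y/s)\right|
\le\frac{9}{2(y^2-6\sqrt3)} .
\label{Sall}
\end{equation}

\noindent\emph{Proof.} A closed walk of length $2m$ visits at most $m+1$ sites.

(a) Insert $(z-V_j)^{-1}=-i\int_0^\infty e^{i\tau(z-V_j)}d\tau$ and take the
Gaussian average. With $|\tau|=\sum_i\tau_i$, we get
\begin{equation}
c_m(z)=\frac{(-1)^{m-1}}{2m}\sum_\omega\int_{\mathbb R_+^{2m}}
\exp\Big(iz|\tau|-\frac12\sum_{i,k}\tau_i\tau_k\,
\mathcal C_{\omega_i-\omega_k}\Big)d\tau .
\label{cm}
\end{equation}
Since $\mathcal C_\ell\ge0$, dropping the terms with $\omega_i\ne\omega_k$ can
only lower the quadratic form. By the Cauchy--Schwarz inequality over the visited
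sites, what remains is at least $s^2|\tau|^2/(m+1)$. Hence $c_m$ is continuous on
$\im z\ge0$, and there
\[
|c_m|\le\frac1{2m}\binom{2m}m\int_0^\infty\frac{u^{2m-1}}{(2m-1)!}\,
e^{-s^2u^2/(2m+2)}du=B_ms^{-2m}.
\]
We have $B_1=2$, $B_2=9/2$ and
$B_{m+1}/B_m=\frac{2m}{m+1}(1+\frac1{m+1})^{m+1}<2e$. The series therefore
converges uniformly on $\im z\ge0$ when $s^2>2e$. By analytic continuation from
$\im z>2$, it represents $\Omega$ there. Equation (\ref{Gall}) now follows from
(\ref{thouless}).

At $z=0$, Eq.~(\ref{cm}) gives
$s^2c_1=\int_{\mathbb R_+^2}e^{-|\tau_1e_1+\tau_2e_2|^2/2}d\tau$, where $e_1,e_2$
are unit vectors at the angle $\alpha=\arccos\rho$. In polar coordinates this
integral equals $\alpha/\sin\alpha$. Together with
$\av{\ln|V_0|}=\ln s-(\gamma_{\rm E}+\ln2)/2$ and the bound on the terms $m\ge2$,
this proves (\ref{Gcenter}).

(b) Apply (\ref{dilate}) to each walk, with $r\le m+1$ and $\eta=\sqrt2$. If
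$\im z\ge0$ and $y=\re z+s>0$, the distance from $z+s$ to the line
$(1-i\sqrt2)\mathbb R$ is at least $y\sqrt{2/3}$. So $c_m$ is continuous up to
the real axis in this region, and
\[
|c_m|\le\frac1{2m}\binom{2m}m\,3^{(m+1)/2}\Big(\frac3{2y^2}\Big)^m
\le\frac{\sqrt3}{4m}\Big(\frac{6\sqrt3}{y^2}\Big)^m .
\]
We continue (\ref{series}) analytically within $y>(6\sqrt3)^{1/2}$, as in (a).
Since $I_0$ is exponentially distributed, integration by parts gives
$\av{\ln|y-sI_0|}=\ln y-e^{-y/s}\operatorname{Ei}(y/s)$. Summing the bounds on
$c_m$ proves (\ref{Sall}). \hfill$\square$

\medskip
In both models the grain size enters $\gamma$ in the band only at order $s^{-2}$.
In (\ref{Gcenter}) its leading effect is a coefficient that falls from $\pi/2$ to
$1$ as $w$ grows from $2$ to $\infty$. At $s=10$, the largest strength considered
in Ref.~\cite{Sucu}, Eqs.~(\ref{Gcenter}) and (\ref{Sall}) give for every $w$
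\begin{equation}
0.593<\Ll(0)<0.597\quad\text{(model G)},\qquad
0.60<\Ll(0)<0.65\quad\text{(model S)}.
\end{equation}

\subsection{Arbitrary disorder strength}

At weaker disorder the decimation itself provides a convergent scheme. Let
$\gamma_n(E)=\av{\ln|D_n/D_{n-1}|}$.

\medskip
\noindent\textbf{Theorem 3.} \emph{In models G and S, $\gamma$ and $N$ are
$C^\infty$ functions of $(E,s,w)$ on $\mathbb R\times(0,\infty)^2$. Moreover
$\gamma_n\to\gamma$ exponentially fast, uniformly on compact sets. In model G,
with $\eta_0=\min(1,s^2/2)$, one has for all $E$, $w$ and $n\ge1$}
\begin{equation}
|\gamma_{n+1}(E)-\gamma_n(E)|\le11\ln(1+\eta_0^{-2})\,e^{-0.44\,\eta_0n}.
\label{rate}
\end{equation}

\noindent\emph{Proof.} Fix a compact box $\mathcal B$ of parameters $(E,s,w)$,
and let $z=E+i\varepsilon$ with $0<\varepsilon\le1$. The positive constants $C,c$
may depend on $\mathcal B$, on $\eta$ and on the number of derivatives. They
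never depend on $n$ or $\varepsilon$.

\emph{Step 1: absorption gives a contraction linear in $\eta$.} Let
$\eta_j=\im a_j>0$. We claim that
\begin{equation}
|\ln R_{n+1}-\ln R_n|\le2\ln\Big(1+\frac1{\eta_n\eta_{n+1}}\Big)
\prod_{1\le j\le(n-1)/2}\big(1+\sqrt{\eta_{2j-1}\eta_{2j}}\big)^{-2}.
\label{contract}
\end{equation}
We use the hyperbolic metric $|dr|/\im r$, as in Ref.~\cite{FHS}. The map
$r\mapsto-1/r$ is an isometry. Thus $\Phi_b$ multiplies the line element by
$v/(v+\im b)\le1$, where $v=\im(-1/r)$. Since $\im[-1/\Phi_b(r)]\le1/v$, a
subsequent map $\Phi_a$ contributes a factor of at most $1/(1+v\im a)$. The
factor for $\Phi_a\circ\Phi_b$ is therefore at most
\[
\frac1{(1+v^{-1}\im b)(1+v\im a)}\le\big(1+\sqrt{\im a\,\im b}\big)^{-2}.
\]
The points $R_n$ and $R_{n+1}$ are the images of $r=a_n$ and $r'=a_n-1/a_{n+1}$
under the same $n-1$ maps. The initial distance is
\[
2\arcsinh\frac{|r-r'|}{2\sqrt{\im r\,\im r'}}
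\le2\ln\Big(1+\frac1{\eta_n\eta_{n+1}}\Big).
\]
Grouping the maps in pairs and using $|d\ln r|\le|dr|/\im r$ proves
(\ref{contract}).

\emph{Step 2: the gain exceeds the cost.} Apply Lemma 1, on $n+1$ sites, to
$\ln R_{n+1}-\ln R_n$. In model G, Eqs.~(\ref{cost}) and (\ref{contract}) give
\begin{equation}
|\Omega_{n+1}-\Omega_n|\le2\ln(1+\eta^{-2})\,(1+\eta)^{2-n}\,
e^{(n+1)\eta^2/(2s^2)}.
\label{Gconv}
\end{equation}
For $\eta=\eta_0$ we have $\ln(1+\eta)\ge\eta\ln2$ and $\eta^2/(2s^2)\le\eta/4$.
The right side of (\ref{Gconv}) is then bounded by that of (\ref{rate}).

In model S we have $\eta_j\ge\eta sI_j$. Put
\[
U=\sum_{1\le j\le(n-1)/2}\min\big(1,|\phi_{2j-1}|,|\phi_{2j}|\big)^2 .
\]
If $\eta s\le1$, the product in (\ref{contract}) is at most $e^{-\eta sU}$. Since
$\mathbb P(|\phi_j|<\frac12)\le\frac14$, each term of $U$ has mean at least
$\frac18$, so $\av U\ge(n-2)/16$. Each term is $2$-Lipschitz in its own pair of
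sites. Write $\phi=K^{1/2}(x+ix')/\sqrt2$, with independent standard real
Gaussian vectors $x,x'$. Then $U$ has Lipschitz constant at most
$L=\sqrt{n\|K\|}$ in $(x,x')$. Gaussian concentration \cite{BLM} states that
$\av{e^{-\lambda U}}\le e^{-\lambda\av U+\lambda^2L^2/2}$. The logarithm in
(\ref{contract}) has a bounded second moment, because each $I_j$ is exponentially
distributed. The Cauchy--Schwarz inequality, (\ref{Knorm}) and (\ref{cost}) now
give
\[
|\Omega_{n+1}-\Omega_n|\le C\exp\Big\{-n\Big[\frac{\eta s}{16}
-\eta^2\Big(\frac12+s^2\big(1+\tfrac w2\big)\Big)\Big]\Big\}.
\]
The square bracket is positive on $\mathcal B$ if $\eta$ is small. In both
models, therefore,
\begin{equation}
\sup_{\mathcal B}|\Omega_{n+1}-\Omega_n|\le Ce^{-c_0n}
\qquad\text{for some }c_0>0 .
\label{conv}
\end{equation}
Since $\Lambda_n/n\to\Omega$, the limit of $\Omega_n$ is $\Omega$. The first term
$\Omega_1=\av{\ln(z-V_0)}$ is bounded uniformly in $\varepsilon$, and hence so
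are all $\Omega_n$. As $\varepsilon\downarrow0$, monotone convergence gives
$\re\Lambda_n\to\av{\ln|D_n|}$. This proves the statements about $\gamma_n$.

\emph{Step 3: derivatives grow subexponentially.} We claim that for every
$k\ge1$ and $\delta>0$ there is an $n_0$ such that
\begin{equation}
\|\Lambda_n\|_{C^k(\mathcal B)}\le C_{k,\delta}\,e^{\delta n}\qquad(n\ge n_0).
\label{deriv}
\end{equation}
Step 2 gives $|\Lambda_n|\le Cn$. For $\varepsilon>0$ we may differentiate under
the average, using $V_j=sX(j/w)$ or $V_j=s(|\xi(j/w)|^2-1)$. By the chain rule, a
derivative of order between $1$ and $k$ is a sum of $O(n^k)$ terms
\begin{equation}
\av{P\;\partial_{a_{j_1}}\cdots\partial_{a_{j_l}}F_n},\qquad1\le l\le k .
\label{terms}
\end{equation}
Here $P$ is a polynomial of degree at most $k$, with coefficients $O(n^k)$. Its
arguments are the values at $j_1/w,\dots,j_l/w$ of $X$, or of $|\xi|^2$, and of
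their first $k$ derivatives. With $A=\operatorname{diag}(a)-T_n$ we have
$\partial_{a_j}F_n=(A^{-1})_{jj}$. The derivative of $F_n$ in (\ref{terms}) is
thus bounded by $(l-1)!\,\|A^{-1}\|^l$.

We now fix the parameters and apply Lemma 1 to (\ref{terms}). In model G,
$\|A^{-1}\|\le1/\eta$ after the shift. The arguments of $P$ move by
$O(\sqrt n)$, by the Cauchy--Schwarz inequality. Each term is at most
$Cn^Ce^{n\eta^2/(2s^2)}$, and a small $\eta$ gives (\ref{deriv}).

In model S, the $I_j$ and the arguments of $P$ are real quadratic forms in the
$r=(k+1)n$ variables $\xi^{(i)}(j/w)$, with $0\le i\le k$ and $1\le j\le n$. The
prefactor is at most $e^{(k+1)n\eta^2/2}$. It therefore suffices to show that,
for fixed $0<\eta\le1$ and $n\ge n_0$,
\begin{equation}
\av{\|A^{-1}\|^{2k}}\le Cn^C,\qquad
A=z+s-T_n-(1-i\eta)\,s\operatorname{diag}(I_j).
\label{moment}
\end{equation}

The eigenvalues $2\cos[\pi\nu/(n+1)]$ of $T_n$ are separated by at least $c/n^2$.
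Its normalized eigenvectors are
$e_\nu(j)=\sqrt{2/(n+1)}\,\sin[\pi\nu j/(n+1)]$. They satisfy
$|e_\nu(j)|+|e_\nu(j+1)|\ge cn^{-3/2}$, because
$|\sin j\theta|+|\sin(j+1)\theta|\ge|\sin\theta|$. Decompose any vector as
$\psi=\beta e_\nu+\psi^\perp$, where $\nu$ labels the eigenvalue nearest to
$z+s$. For every $j<n$,
\[
\|\psi^\perp\|\le Cn^2\|(z+s-T_n)\psi\|,\qquad
|\beta|\le Cn^{3/2}\big(|\psi_j|+|\psi_{j+1}|+2\|\psi^\perp\|\big).
\]
Consequently
\begin{equation}
\|\psi\|\le Cn^4\big(\|(z+s-T_n)\psi\|+|\psi_j|+|\psi_{j+1}|\big).
\label{free}
\end{equation}
Define
\[
\sigma=\sum_jI_j|\psi_j|^2,\qquad I_{\max}=\max_{j\le n}I_j,\qquad
\mu=\max_{j<n}\min(I_j,I_{j+1}).
\]
The imaginary part of $\langle\psi|A|\psi\rangle$ gives
$\eta s\sigma\le\|\psi\|\,\|A\psi\|$. We also have
$\|(z+s-T_n)\psi\|\le\|A\psi\|+2s\sqrt{I_{\max}\sigma}$. At the index that
attains $\mu$, $|\psi_j|+|\psi_{j+1}|\le\sqrt{2\sigma/\mu}$. Inserting these
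three bounds in (\ref{free}) and solving for $\|\psi\|$ yields
\begin{equation}
\|A^{-1}\|\le Cn^8\big(1+I_{\max}+1/\mu\big).
\end{equation}
Clearly $\av{I_{\max}^{2k}}\le n\,(2k)!$. Let $m=2k+1$ and $n\ge2m$. If $\mu<x$,
each of the pairs $(1,2),\dots,(2m-1,2m)$ contains a site with $I_j<x$. The
covariance of $\phi_1,\dots,\phi_{2m}$ is positive definite and continuous in
$w$. Any $m$ of these variables therefore have a joint density that is bounded
uniformly on $\mathcal B$. It follows that $\mathbb P(\mu<x)\le Cx^{m}$, and so
$\av{\mu^{-2k}}\le C$. This proves (\ref{moment}), and with it (\ref{deriv}).

\emph{Step 4: interpolation.} On a box one has
$\|f\|_{C^k}\le C\|f\|_{C^0}^{1/2}\|f\|_{C^{2k}}^{1/2}$ \cite{Nirenberg}. Take
$f=\Omega_{n+1}-\Omega_n=\Lambda_{n+1}-2\Lambda_n+\Lambda_{n-1}$. We use
(\ref{conv}), together with (\ref{deriv}) at order $2k$ and $\delta=c_0/2$. For
all large $n$ this gives
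\[
\|\Omega_{n+1}-\Omega_n\|_{C^k(\mathcal B)}\le Ce^{-c_0n/4}.
\]
Summing from a fixed large $n$, we see that $\Omega(E+i\varepsilon)$ is bounded
in $C^k(\mathcal B)$ uniformly in $\varepsilon$. By the Arzel\`a--Ascoli theorem,
its pointwise limit (\ref{thouless}) belongs to $C^{k-1}(\mathcal B)$. Since $k$
and $\mathcal B$ are arbitrary, the theorem follows. \hfill$\square$

\medskip
We can now interpret the four-step criterion. In the Born approximation,
$\gamma(0)$ is proportional to the disorder spectrum at momentum $\pi$ \cite{IK}.
For the correlations (\ref{corr}) this quantity is positive for $w<4$, vanishes
for $w\ge4$, and has a kink at $w=4$. Theorem 3 shows that the exact coefficient
has no singularity of any finite order there, for any $s>0$. The same is true at
the effective mobility edges in energy. Theorems 1 and 2 show that at strong
disorder the criterion has no effect on the leading behavior of $\Ll$.

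\section{Conclusions}

We have shown that strong speckle disorder on a 1D lattice gives an almost
energy-independent localization length for every grain size. For the
Fourier-filtered potentials of Ref.~\cite{Sucu}, and for all Gaussian potentials,
$\Ll^{-1}$ lies within $3.1|t|/s$ of $\av{\ln|V_0/t|}$ throughout the band,
whatever the correlations. For square-sinc Gaussian disorder and for laser
speckle, $\Ll^{-1}$ is given by a convergent series in which $w$ first appears at
order $t^2/s^2$. Reaching this regime therefore does not require grains smaller
than four lattice steps.

In the last two models, $\Ll^{-1}$ and the DOS are smooth in all parameters at
every nonzero disorder, so $\Ll$ is smooth wherever it is finite. We have not
proved smoothness for model F, and we have not addressed lower bounds on
$\Ll^{-1}$ at weak disorder.

\end{document}
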